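\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cd}[1]{\textup{\textbf{(#1)}}}

\title{Circle patterns with obtuse angles via Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhou's Circle Pattern Theorem, which allows obtuse overlap angles. The pattern is obtained by deforming Koebe's tangency packing, and a single covering argument yields both existence and uniqueness. The proof uses neither Andreev's Theorem nor the work of Rivin--Hodgson, and it needs no degree theory and no Ring Lemma.
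\end{abstract}

\section{Introduction}

By a circle pattern we mean a finite family $\mathcal P=\{D(v)\}_{v\in V}$ of closed round disks on the Riemann sphere $\hat{\mathbb C}$. Two indices are joined in its contact graph when their disks meet. If the two boundary circles cross, the overlap angle is the angle of the lens $D(u)\cap D(v)$; for externally tangent disks it is $0$. The pattern is \textbf{irreducible} if no proper subfamily covers $\hat{\mathbb C}$. A general reference is~\cite{Stephenson}.

Let $T$ be a simplicial triangulation of the sphere with vertex set $V$ and edge set $E$, and let $\theta:E\to[0,\pi)$. We say that $\mathcal P$ \textbf{realizes} $(T,\theta)$ if its contact graph is the $1$-skeleton of $T$ and its overlap angles are given by $\theta$. When does such a pattern exist, and is it unique? Koebe~\cite{Koebe} settled the case $\theta=0$. Thurston~\cite{Thurston} treated $\theta\leq\pi/2$ by reinterpreting Andreev's Theorem~\cite{Andreev,RHD} on hyperbolic polyhedra; other approaches can be found in~\cite{Marden-Rodin,Bowers-Stephenson,Bowers}.

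With obtuse angles it becomes hard to keep non-adjacent disks apart. Rivin--Hodgson~\cite{Rivin-Hodgson} classified all compact convex hyperbolic polyhedra by their polar metrics, but that description does not prescribe the combinatorics. Zhou~\cite{Zhou20,Zhou} found linear conditions on the angles which do. The purpose of this paper is a short proof of his result~\cite[Theorem 1.1]{Zhou}. A \textbf{non-edge} is a pair of distinct non-adjacent vertices. A \textbf{cycle} is a simple closed curve made of edges, and it is \textbf{separating} if there are vertices on both sides of it.

\begin{theorem}[Zhou]\label{T-main}
Suppose $|V|>4$ and $\Theta:E\to(0,\pi)$ has the following properties.
\begin{itemize}
\item[\cd{c1}] $\Theta(xz)+\Theta(zy)\leq\pi$ for every non-edge $xy$ and every common neighbor $z$ of $x,y$. If $T$ is the boundary of a double tetrahedron, at least one of these inequalities is strict.
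\item[\cd{c2}] On each triangle of $T$, the three angles satisfy $\Theta_1+\Theta_2+\Theta_3>\pi$, and $\Theta_i+\Theta_j<\pi+\Theta_k$ for $\{i,j,k\}=\{1,2,3\}$.
\item[\cd{c3}] Each separating $3$-cycle has angle sum less than $\pi$.
\item[\cd{c4}] Each separating $4$-cycle has angle sum less than $2\pi$.
\end{itemize}
Then $(T,\Theta)$ is realized by an irreducible circle pattern. Any two patterns realizing $(T,\Theta)$ differ by a linear or anti-linear fractional map.
\end{theorem}

\begin{remark}
The uniqueness statement does not assume irreducibility. The proof also shows that $(T,t\Theta)$ has a unique realization for every $t\in[0,1]$.
\end{remark}

As in~\cite{Zhou}, there is a counterpart for polyhedra.

\begin{corollary}\label{C-poly}
Under the hypotheses of Theorem~\ref{T-main}, there is a compact convex polyhedron in $\mathbb H^3$ whose boundary is dual to $T$ and whose dihedral angles are given by $\Theta$.
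\end{corollary}

From now on $T$ and $\Theta$ are as in Theorem~\ref{T-main}. We represent disks by unit vectors of Minkowski space $\R^{3,1}$. Borrowing a term from~\cite{Zhou}, we call a family $\mathbf n=(n_v)_{v\in V}$ in $\R^{3,1}$ a \textbf{weak solution at time} $t\in[0,1]$ if
\begin{equation}\label{E-weak}
\begin{aligned}
\ip{n_v}{n_v}&=1 &&\text{for each vertex } v,\\
\ip{n_u}{n_v}&=-\cos\big(t\Theta(uv)\big) &&\text{for each edge } uv,\\
\ip{n_x}{n_y}&\leq-1 &&\text{for each non-edge } xy.
\end{aligned}
\end{equation}
These are closed conditions on the Gram matrix $G=(\ip{n_u}{n_v})_{u,v\in V}$. Theorem~\ref{T-main} will follow from two statements about them.

\begin{theorem}[Regularity]\label{T-reg}
Every weak solution $\mathbf n$ at time $t$ has the following properties.
\begin{itemize}
\item[\cd{r1}] Suitable positive multiples of the $n_v$ lie in an affine hyperplane missing the origin, and are the vertices of a convex $3$-polytope whose graph is the $1$-skeleton of $T$. In particular, the $n_v$ span $\R^{3,1}$.
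\item[\cd{r2}] All inequalities in~\eqref{E-weak} are strict.
\item[\cd{r3}] One of $\mathbf n,-\mathbf n$ represents a pattern realizing $(T,t\Theta)$. If $t=1$, this pattern is irreducible.
\end{itemize}
\end{theorem}

\begin{theorem}[Compactness]\label{T-cpt}
The Gram matrices of all weak solutions, at all times $t\in[0,1]$, form a bounded set.
\end{theorem}

The key observation is that \cd{c1} is a convexity condition: for a non-edge $xy$, it says that $n_x+n_y$ has non-positive product with every $n_z$ (Lemma~\ref{L-mid}). Geometrically, the midpoint of the common perpendicular of two non-adjacent face planes belongs to the polyhedron. From this we show that each edge of $T$ is an edge of the convex hull in \cd{r1}, and Euler's formula leaves no room for further edges. Convexity gives infinitesimal rigidity. Together with compactness, this makes the number of solutions independent of $t$, and at $t=0$ that number is one.

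For comparison, the proof in~\cite{Zhou} starts from Andreev's Theorem. It then applies Sard's Theorem and degree theory, by way of a Normal Family Theorem that rests on seven geometric lemmas, including a Ring Lemma. Uniqueness is obtained separately, by constructing a polyhedron and quoting Rivin--Hodgson. Our proof quotes only Koebe's theorem on tangency packings and Dehn's theorem on convex polytopes, whose short proof is recalled in the appendix.

Several ideas come from earlier work. The closest is that of J.~Bowers~\cite{Bowers}, who, extending Connelly--Gortler~\cite{Connelly-Gortler}, reaches the non-obtuse patterns by flowing from a tangency packing in Minkowski space. Lemma~\ref{L-local} is his infinitesimal rigidity theorem for convex circle polyhedra; see also~\cite{BBP,BBL}. The description of hyperbolic polyhedra by Gram matrices follows Vinberg~\cite{Vinberg} and D\'{\i}az~\cite{Diaz}. That a degeneration forces a Euclidean $3$- or $4$-cycle is the mechanism behind compactness in~\cite{Andreev,RHD,Zhou}. For two tangent disks, the inequality of Lemma~\ref{L-mid} is a form of Zhou's angle relation~\cite[Lemma 4.4]{Zhou}. Our contribution is to derive convexity from that inequality directly, for all weak solutions, and to replace the estimates on radii by a short bound on Gram matrices.

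Section~\ref{S-2} deduces Theorem~\ref{T-main} from Theorems~\ref{T-reg} and~\ref{T-cpt}, and Section~\ref{S-3} deduces Corollary~\ref{C-poly}. Section~\ref{S-4} contains three lemmas on weak solutions. Theorems~\ref{T-reg} and~\ref{T-cpt} are proved in Section~\ref{S-5}. Section~\ref{S-6} raises two questions.

\section{Circle patterns from the viewpoint of Gram matrices}\label{S-2}

We first recall the standard dictionary. On $\R^{3,1}$ let $\ip pq=p_1q_1+p_2q_2+p_3q_3-p_4q_4$. A nonzero vector $p$ is timelike, null or spacelike according as $\ip pp$ is negative, zero or positive. It is \textbf{future} if $\ip pp\leq0$ and $p_4>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E-future}
\ip pq<0\quad\text{for future $p,q$, unless they are null and proportional.}
\end{equation}
The future vectors with $\ip pp=-1$ form $\mathbb H^3$, and the future null rays $\R_+(s,1)$, $s\in\mathbb S^2$, form $\hat{\mathbb C}$. The Lorentz transformations preserving future vectors act on $\hat{\mathbb C}$ as the linear and anti-linear fractional maps.

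The disk with spherical center $c$ and radius $r\in(0,\pi)$ is $\{\xi:\ip\xi n\geq0\}$, where $n=(c,\cos r)/\sin r$. This identifies disks with vectors satisfying $\ip nn=1$. For two disks whose centers are at distance $d$,
\[
\ip n{n'}=\frac{\cos d-\cos r\cos r'}{\sin r\sin r'},\qquad \ip{n+n'}{n+n'}=2+2\ip n{n'}.
\]
Hence the disks overlap at an angle $\theta\in(0,\pi)$ if and only if $\ip n{n'}=-\cos\theta$. They are disjoint if and only if $n+n'$ is future and timelike, and externally tangent if and only if $n+n'$ is future and null. In particular, a pattern realizing $(T,t\Theta)$ is a weak solution at time $t$.

Here are the two classical results we use.

\begin{theorem}[Koebe~\cite{Koebe}; see also~\cite{Stephenson,Thurston}]\label{T-Koebe}
For every triangulation $T$ of the sphere there is a pattern realizing $(T,0)$, unique up to linear and anti-linear fractional maps.
\end{theorem}

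\begin{theorem}[Dehn~\cite{Dehn}]\label{T-Dehn}
Let real numbers $\omega_{uv}=\omega_{vu}$ be assigned to the edges of a convex $3$-polytope with vertices $m_v$. If $\sum_{u\sim v}\omega_{uv}(m_u-m_v)=0$ for every $v$, then $\omega=0$.
\end{theorem}

Let $M$ be the set of Gram matrices of families $(n_v)_{v\in V}$ that span $\R^{3,1}$, that is, of symmetric matrices of rank $4$ and signature $(3,1)$. Locally its members have the form $\left(\begin{smallmatrix}A&B\\B^{\top}&B^{\top}A^{-1}B\end{smallmatrix}\right)$ with $A$ an invertible principal $4\times4$ block. Thus $M$ is a smooth manifold, and since $|E|=3|V|-6$,
\[
\dim M=10+4(|V|-4)=|V|+|E|.
\]
Let $f:M\to\R^V\times\R^E$ record the diagonal entries and the entries on edges. In the rest of this section we assume Theorems~\ref{T-reg} and~\ref{T-cpt}.

\begin{lemma}\label{L-local}
The Gram matrix $G$ of a weak solution lies in $M$, and $f$ is a local diffeomorphism at $G$.
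\end{lemma}

\begin{proof}
By \cd{r1}, $G\in M$. The dimensions agree, so we need only show that $Df(G)$ is onto. Moving each $n_v$ with an arbitrary velocity $w_v$ gives the tangent vector $(\ip{w_u}{n_v}+\ip{n_u}{w_v})_{u,v}$. A linear functional annihilating the image of $Df(G)$ is therefore a symmetric matrix $\omega$, zero on non-edges, with $\sum_u\omega_{uv}n_u=0$ for every $v$.

Let $m_v=n_v/\lambda_v$ be the vertices in \cd{r1} and put $\omega'_{uv}=\lambda_u\lambda_v\omega_{uv}$. Then $\sum_u\omega'_{uv}m_u=0$. As the $m_u$ lie in an affine hyperplane missing the origin, also $\sum_u\omega'_{uv}=0$. Hence $\sum_{u\sim v}\omega'_{uv}(m_u-m_v)=0$. By Theorem~\ref{T-Dehn}, $\omega$ vanishes on the edges, and then it vanishes on the diagonal too.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-main}}]
Let $X$ be the set of pairs $(t,G)$, where $G$ is the Gram matrix of a weak solution at time $t$. A symmetric matrix is the Gram matrix of vectors in $\R^{3,1}$ exactly when it has at most three positive eigenvalues and at most one negative eigenvalue. This condition is closed, and so is~\eqref{E-weak}. By Theorem~\ref{T-cpt}, $X$ is compact.

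We have $X\subset[0,1]\times M$. By \cd{r2}, near any of its points $X$ is cut out by the equation $f(G)=(1,-\cos t\Theta)$ alone. Lemma~\ref{L-local} then shows that the projection $X\to[0,1]$ is a local homeomorphism. Since $X$ is compact, it is a covering, and all its fibers have the same cardinality.

The fiber over $t$ is in bijection with the patterns realizing $(T,t\Theta)$, taken up to linear and anti-linear fractional maps. Indeed, by \cd{r3} each point of the fiber comes from a pattern. Two patterns with the same Gram matrix differ by a Lorentz transformation, because their vectors span $\R^{3,1}$. This transformation preserves future vectors, because for a non-edge $xy$ the vector $n_x+n_y$ is future in both patterns. (Non-edges exist since $|V|>4$.)

By Theorem~\ref{T-Koebe}, the fiber over $0$ is a single point. Hence so is the fiber over $1$, and the corresponding pattern is irreducible by \cd{r3}.
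\end{proof}

\section{Hyperbolic polyhedra}\label{S-3}

The following fact is used here and in the next two sections. The inequalities in \cd{c2} say precisely that the numbers $\pi-\Theta_i$ are the side lengths of a spherical triangle. So three unit vectors whose products are $-\cos\Theta_i$ have the same Gram matrix as the vertices of that triangle. In other words,
\begin{equation}\label{E-pos}
\text{angles obeying \cd{c2} give a positive definite $3\times3$ Gram matrix.}
\end{equation}

\begin{proof}[\textbf{Proof of Corollary~\ref{C-poly}}]
Let $\mathbf n$ represent the pattern of Theorem~\ref{T-main}, and set
\[
C=\{p:\ip p{n_v}\leq0\ \text{ for all } v\in V\}.
\]
A $3$-connected planar graph determines its faces (Whitney's theorem), so the polytope in \cd{r1} has boundary complex $T$. Thus $C$ is the cone over a polytope dual to $T$. Each extreme ray of $C$ is orthogonal to the three vectors of a triangle of $T$, so it is timelike by~\eqref{E-pos}. It is future, since its product with the future vector $n_x+n_y$ of a non-edge is non-positive. Therefore $C\cap\mathbb H^3$ is a compact convex polyhedron dual to $T$. Its dihedral angles are $\arccos(-\ip{n_u}{n_v})=\Theta(uv)$.
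\end{proof}

\begin{remark}
In the polyhedral statement~\cite[Theorem 1.3]{Zhou}, condition \cd{c4} is imposed only on $4$-cycles having no two edges in a common triangle. This makes no difference. If $abcd$ is separating and $abc$ is a triangle of $T$, then $acd$ is separating, and \cd{c2}, \cd{c3} bound the angle sum of $abcd$ strictly by $2\pi$. Uniqueness of the polyhedron among all compact polyhedra is due to Rivin--Hodgson~\cite[Corollary 4.6]{Rivin-Hodgson}; we neither use nor reprove it.
\end{remark}

\section{Estimates for weak solutions}\label{S-4}

Fix a weak solution $\mathbf n$ at time $t$ and write $\theta=t\Theta$. Then $\theta$ satisfies \cd{c1}, \cd{c3} and \cd{c4}, and for $t<1$ all inequalities in \cd{c1} are strict. Of the inequalities in \cd{c2}, only the lower bound on the angle sum can fail.

\begin{lemma}\label{L-mid}
Let $xy$ be a non-edge. Then
\[
\ip{n_x+n_y}{n_z}\leq0\qquad\text{for all } z\in V.
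\]
The inequality is strict for at least one $z$. If $t<1$, it is strict for all $z\neq x,y$.
\end{lemma}

\begin{proof}
For $z\in\{x,y\}$ the left side is $1+\ip{n_x}{n_y}\leq0$. Let $z\neq x,y$. If $z$ is not a common neighbor of $x,y$, then one of $\ip{n_x}{n_z},\ip{n_y}{n_z}$ is at most $-1$ and the other is less than $1$. If $z$ is a common neighbor, the left side is $-\cos\theta(xz)-\cos\theta(zy)$. By \cd{c1} this is non-positive, and it vanishes only when $\theta(xz)+\theta(zy)=\pi$, which requires $t=1$.

Suppose equality holds for every $z$. Then all $|V|-2$ other vertices are common neighbors, and each path $xzy$ has angle sum $\pi$. If $|V|\geq6$, two of these paths that are not consecutive around $x$ form a separating $4$-cycle with angle sum $2\pi$, contrary to \cd{c4}. If $|V|=5$, then $T$ is the boundary of a double tetrahedron and $xy$ is its only non-edge, contrary to \cd{c1}.
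\end{proof}

\begin{lemma}\label{L-future}
After replacing $\mathbf n$ by $-\mathbf n$ if necessary, the following hold.
\begin{itemize}
\item[$(i)$] For every non-edge $xy$, the vector $n_x+n_y$ is future.
\item[$(ii)$] Suppose $t>0$. If a $3$-cycle $v_1v_2v_3$ has angle sum $\sigma\leq\pi$ with respect to $\theta$, then some positive combination of $n_{v_1},n_{v_2},n_{v_3}$ is future, and timelike if $\sigma<\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For each non-edge, $q=n_x+n_y$ satisfies $\ip qq\leq0$, and $q\neq0$ by Lemma~\ref{L-mid}. So $q$ or $-q$ is future. Fix one non-edge $ab$ and choose the sign of $\mathbf n$ so that $o=n_a+n_b$ is future. Lemma~\ref{L-mid} gives $\ip qo\leq0$. If $-q$ were future, then by~\eqref{E-future} $q$ would be a negative multiple of $o$. Lemma~\ref{L-mid} for $xy$ would give $\ip o{n_z}\geq0$ for all $z$, contradicting the same lemma for $ab$.

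$(ii)$ Let $\theta_i$ be the angle on the edge opposite to $v_i$. The numbers $\alpha_i=\theta_i+(\pi-\sigma)/3$ are the angles of a Euclidean triangle; let $\ell_i$ be the side opposite to $\alpha_i$. Put $q=\sum_i\ell_in_{v_i}$. Summing over cyclic triples $(i,j,k)$ and using the law of cosines, we get
\[
\ip qq=\sum\big(\ell_i^2-2\ell_j\ell_k\cos\theta_i\big)\leq\sum\big(\ell_i^2-2\ell_j\ell_k\cos\alpha_i\big)=0,
\]
with strict inequality if $\sigma<\pi$. Also $\ip qo\leq0$ by Lemma~\ref{L-mid}. If $\sigma<\pi$, then $q$ is timelike, hence future by~\eqref{E-future}. If $\sigma=\pi$, then $t<1$ by \cd{c2} and \cd{c3}. Some $v_i$ differs from $a$ and $b$, so $\ip qo<0$, and again $q$ is future.
\end{proof}

We keep this choice of sign. Note that any four distinct vertices include a non-edge or a separating $3$-cycle. Otherwise they would span four triangles of $T$, and $T$ would be the boundary of a tetrahedron. So for $t>0$, Lemma~\ref{L-future} and \cd{c3} show that
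\begin{equation}\label{E-four}
\text{any four of the $n_v$ have a non-negative combination that is future.}
\end{equation}

\begin{lemma}\label{L-edge}
For every edge $uv$ there is a vector $p_{uv}$ with
\[
\ip{p_{uv}}{n_u}=\ip{p_{uv}}{n_v}=0,\qquad \ip{p_{uv}}{n_z}<0\quad\text{for all } z\neq u,v.
\]
\end{lemma}

\begin{proof}
If $t=0$, take $p_{uv}=n_u+n_v$. Let $t>0$. Then $|\ip{n_u}{n_v}|<1$, so $L=\{n_u,n_v\}^\perp\cap\mathbb H^3$ is a geodesic line. For $z\neq u,v$ consider its closed subset
\[
L_z=\{p\in L:\ip p{n_z}\geq0\}.
\]
We must show that these sets do not cover $L$. Since $L$ is connected, it is enough to show that they are pairwise disjoint and that none equals $L$.

By~\eqref{E-future}, a point of $\mathbb H^3$ has negative product with every future vector. Applying~\eqref{E-four} to $u,v,z,z'$, we get $L_z\cap L_{z'}=\emptyset$ for $z\neq z'$. In the same way, Lemma~\ref{L-future} gives $L_z=\emptyset$ if $u,v,z$ include a non-edge or form a $3$-cycle with angle sum at most $\pi$. In the remaining case $uvz$ is a triangle of $T$ by \cd{c3}, and $\theta$ obeys \cd{c2} on it. By~\eqref{E-pos}, the projection of $n_z$ to the Lorentzian plane $\{n_u,n_v\}^\perp$ is spacelike. Thus $\ip\cdot{n_z}$ has opposite signs at the two ends of $L$, and $L_z\neq L$.
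\end{proof}

\section{Regularity and compactness}\label{S-5}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-reg}}]
Choose the sign of $\mathbf n$ as in Lemma~\ref{L-future}. Properties \cd{r1} and \cd{r2} do not depend on this choice.

\smallskip
\cd{r1} Let $p=\sum_{uv\in E}p_{uv}$. By Lemma~\ref{L-edge}, $\lambda_v=-\ip p{n_v}$ is positive for every $v$. The points $m_v=n_v/\lambda_v$ lie in the hyperplane $\ip p\cdot=-1$; let $P$ be their convex hull. For each edge $uv$, the function $\ip{p_{uv}}\cdot$ vanishes at $m_u,m_v$ and is negative at every other $m_z$. As each vertex has more than one neighbor, it follows that the $m_v$ are distinct and that each segment $m_um_v$ with $uv\in E$ is an edge of $P$.

Thus $P$ has $|V|$ vertices and at least $3|V|-6>|V|$ edges, so it is $3$-dimensional. By Euler's formula, a $3$-polytope with $|V|$ vertices has at most $3|V|-6$ edges, with equality only if all its facets are triangles. Hence the graph of $P$ is the $1$-skeleton of $T$, and $P$ is simplicial.

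\smallskip
\cd{r2} Suppose $\ip{n_x}{n_y}=-1$ for a non-edge $xy$. Then $\ip{n_x+n_y}\cdot$ vanishes at $m_x$ and $m_y$. By Lemma~\ref{L-mid} it is non-positive on $P$ and not identically zero. So $m_x,m_y$ lie in a proper face of $P$. This face is a simplex, and therefore $xy$ is an edge, a contradiction.

\smallskip
\cd{r3} Let $D(v)$ be the disk represented by $n_v$. For a non-edge $xy$, the vector $n_x+n_y$ is future by Lemma~\ref{L-future} and timelike by \cd{r2}, so $D(x)\cap D(y)=\emptyset$. If $t>0$, adjacent disks overlap at the required angle by~\eqref{E-weak}. If $t=0$ and $uv$ is an edge, then $n_u+n_v$ has square $0$, and by Lemma~\ref{L-mid} its product with the future vector $n_x+n_y$ is negative. It is therefore future and null, so $D(u),D(v)$ are externally tangent.

Finally let $t=1$. By \cd{r2} and \cd{c3}, the future vector in~\eqref{E-four} can be taken timelike. So by~\eqref{E-future} no point of $\hat{\mathbb C}$ lies in four disks. Given a vertex $z$, choose a triangle $uvz$ of $T$. As in the proof of Lemma~\ref{L-edge}, one of the two points $\xi$ where $\partial D(u)$ crosses $\partial D(v)$ satisfies $\ip\xi{n_z}>0$. Then $\xi$ is interior to $D(z)$ and lies in no fourth disk. Close to $\xi$ there are points outside $D(u)\cup D(v)$, and these are covered by $D(z)$ only. Hence the pattern is irreducible.
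\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-cpt}}]
If the theorem fails, there are a non-edge $xy$ and weak solutions $\mathbf n^k$ at times $t_k\to t$ with $\ip{n^k_x}{n^k_y}\to-\infty$. Put $\theta=t\Theta$. The timelike vector $n_x^k+n_y^k$ is orthogonal to $n_x^k-n_y^k$. So after Lorentz transformations we may assume
\[
n^k_x=(c_k,0,0,s_k),\qquad n^k_y=(-c_k,0,0,s_k),\qquad c_k^2-s_k^2=1,\quad c_k,s_k\to+\infty.
\]
Pass to a subsequence along which, for each $v$, either $n_v^k$ converges to a vector $n_v$, or its Euclidean length tends to infinity and its direction converges. In the second case we say that $v$ \textbf{escapes}; the limit direction is then null.

Let $\xi=(1,0,0,1)$. Let $A$ be the set of vertices that escape in a direction proportional to $\xi$, and let $N$ be the set of vertices outside $A$ having a neighbor in $A$. Products along edges are bounded, and orthogonal null vectors are proportional. Hence a vertex $u\in N$ does not escape, and $\ip{n_u}\xi=0$. In particular $x\in A$ and $y\notin A\cup N$.

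The quotient $\xi^\perp/\R\xi$ is a Euclidean plane, in which each $n_u$ with $u\in N$ defines a unit vector $\nu_u$. By~\eqref{E-weak}, for $u,w\in N$,
\begin{equation}\label{E-plane}
\angle(\nu_u,\nu_w)=\pi-\theta(uw)\ \text{ if $uw$ is an edge},\qquad \nu_w=-\nu_u\ \text{ if $uw$ is a non-edge}.
\end{equation}

The union of the triangles of $T$ having a vertex in $A$ contains $x$ in its interior and misses $y$. Its boundary is a mod $2$ sum of cycles with vertices in $N$, so one of these cycles separates $x$ from $y$. Let $u_1\cdots u_m$ be a shortest cycle with vertices in $N$ that separates $x$ from $y$. It has no chord, since a chord would split it into two shorter cycles, one of which separates $x$ from $y$. We now apply~\eqref{E-plane}.
\begin{itemize}
\item If $m=3$, the three angles between the $\nu_{u_i}$ add up to at most $2\pi$. So the cycle has angle sum at least $\pi$, contrary to \cd{c3}.
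\item If $m=4$, then $\nu_{u_3}=-\nu_{u_1}$. So each of the paths $u_1u_2u_3$ and $u_3u_4u_1$ has angle sum $\pi$, contrary to \cd{c4}.
\item If $m\geq5$, then $\nu_{u_3}=-\nu_{u_1}=\nu_{u_4}$. So $\theta(u_3u_4)=\pi$, which is impossible.
\end{itemize}
This proves Theorem~\ref{T-cpt}, and completes the proof of Theorem~\ref{T-main}.
\end{proof}

\section{Some questions}\label{S-6}

1. \textbf{Relaxing \cd{c1}}. In~\cite[Section 6]{Zhou}, Zhou conjectures that the polyhedron still exists under a weaker form of \cd{c1}. Non-adjacent disks may then overlap, and Lemma~\ref{L-mid} is lost, so our argument does not apply. Is there another closed system of inequalities on the Gram matrix that forces \cd{r1} in that setting?

\medskip
\noindent 2. \textbf{Computing the pattern}. The set $X$ of Section~\ref{S-2} is the graph of a smooth curve $G(t)$, $0\leq t\leq1$, which starts at Koebe's packing and solves $Df(G)\,\dot G=(0,\Theta\sin t\Theta)$. Can the inverse of $Df$ along this curve be bounded explicitly in terms of $T$ and $\Theta$?

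\section{Appendix}

For completeness we recall the classical proof of Dehn's theorem by Cauchy's sign count, as in~\cite{Gluck}.

\begin{proof}[\textbf{Proof of Theorem~\ref{T-Dehn}}]
Suppose $\omega\neq0$. Let $H$ be a connected component of the graph formed by the edges with $\omega_{uv}\neq0$, drawn on the boundary of the polytope. Let $h_0,h_1,h_2$ be its numbers of vertices, edges and faces.

Around each vertex $v$ of $H$, the sign of $\omega$ changes at least four times. Otherwise, since the vertex figure is a convex polygon, some plane through $m_v$ has the positive edges strictly on one side and the negative edges strictly on the other. Then $\sum_{u\sim v}\omega_{uv}(m_u-m_v)$ cannot vanish. So there are at least $4h_0$ sign changes in total.

Along the boundary walk of a face of $H$, of length $k\geq3$, the number of sign changes is even and at most $k$, hence at most $2k-4$. Summing over the faces gives at most $4h_1-4h_2=4h_0-8$ sign changes, a contradiction.
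\end{proof}

\end{document}
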